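\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorA}{Theorem A}
\newtheorem*{theorB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\cg}{\mathbb G}
\newcommand{\X}{\mathbf X}
\newcommand{\poly}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\subjclass[2020]{Primary 26D10, 46E35; Secondary 42B25, 35R03}
\keywords{Multilinear Poincar\'e inequalities, bump conditions, representation formulas, Carnot groups}

\title[Sharp bumps for multilinear Poincar\'e inequalities]{Sharp bump conditions for higher-order multilinear Poincar\'e and Sobolev inequalities in Carnot groups}
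\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher-order multilinear Poincar\'e and Sobolev inequalities of Moen and Naibo are shown to hold with no bump on any weight when $p\le1$, and when the order is at least the homogeneous dimension. In the remaining cases a bump is needed, and a sharp Orlicz bump on the left weight alone is enough. For two or more Muckenhoupt weights the Sobolev inequality is characterized. The main tool is a representation formula in which different cubes use disjoint portions of the derivatives. As an application, a weak-implies-strong principle is obtained for derivatives of every order.
\end{abstract}

\maketitle

\section{Introduction}

The two-weight Poincar\'e inequality on a Euclidean ball,
\[
\inf_{c\in\re}\Big(\int_B(|h-c|\,u)^q\,dx\Big)^{1/q}\le C\Big(\int_B(|\nabla h|\,v)^p\,dx\Big)^{1/p},
\]
is usually proved by bounding $|h-c|$ by the fractional integral of $|\nabla h|$. The natural condition of Muckenhoupt type on $(u,v)$ does not make that operator bounded, so the averages of both weights in the condition are enlarged, or \emph{bumped} \cite{SW92,Per94}.

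For one function and one derivative this is known to be wasteful. When $p=1$ the coarea formula makes bumps unnecessary \cite{MZ77,FPW00,MPW24,BMOPR}. When $p>1$, Maz'ya's truncation method \cite{Maz} reduces the problem to a weak-type estimate, and only $u$ needs a bump. The optimal logarithmic bump for the Euclidean Sobolev inequality is due to Cruz-Uribe and Moen \cite{CM13} for $p<q$. Its sharpness and the case $p=q$ are treated in the recent work of Bortz, Moen, Olivo, P\'erez and Rela \cite{BMOPR}. See \cite{LoWa} for related results under $A_\infty$ hypotheses. Truncation, however, does not preserve derivatives of order two or more.

Multilinear Poincar\'e inequalities were introduced in \cite{MMN} as a substitute for the linear ones when $p<1$. Moen and Naibo \cite[Theorem 1]{MN} extended them to higher order. In a Carnot group of homogeneous dimension $Q$ they proved that
\begin{equation}\label{eq:MN}
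\Big\|\Big(\prod_{i=1}^mf_i-P\Big)u\Big\|_{L^q(B)}\lesssim\sum_{k_1+\dots+k_m=k}\ \prod_{i=1}^m\big\||\X^{k_i}f_i|\,v_i\big\|_{L^{p_i}(B)}
\end{equation}
for a polynomial $P$ of degree less than $k$. Their hypotheses are $k\le mQ$, $1<p_i<\infty$, $\frac1p=\sum_i\frac1{p_i}$, $p\le q<\infty$ and
\begin{equation}\label{eq:bump}
\sup_B\,r(B)^{k+\frac Qq-\frac Qp}\Big(\frac1{|B|}\int_Bu^{sq}\Big)^{\frac1{sq}}\prod_{i=1}^m\Big(\frac1{|B|}\int_Bv_i^{-tp_i'}\Big)^{\frac1{tp_i'}}<\infty
\end{equation}
for some $t>1$, where $s=t$ if $q>1$ and $s=1$ if $q\le1$. The proof goes through the multilinear fractional integral
\[
\mathcal I_k(\vec h)(x)=\int\frac{h_1(y_1)\cdots h_m(y_m)}{(d(x,y_1)+\dots+d(x,y_m))^{mQ-k}}\,d\vec y .
\]
For bump and testing conditions for this operator in $\re^n$, see \cite{Moen09,BGP,LS}.

Our purpose is to determine which bumps \eqref{eq:MN} really needs. The weights $v_i$ never need one. The weight $u$ needs one exactly when $p>1$ and $k<Q$, and in that range we find the sharp Orlicz bump. In particular, \eqref{eq:bump} with $s=t=1$ suffices whenever $p\le1$, which includes the range for which the inequality was devised. If $m\ge2$ and the $v_i^{p_i}$ are $A_{p_i}$ weights, the unbumped condition is necessary and sufficient for the Sobolev inequality, for all $p\le q$. We also remove the restriction $k\le mQ$, admit $p_i=1$ and $p_i=\infty$, and allow a general measure on the left in the unbumped results.

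Under our hypotheses $\mathcal I_k$ may fail even to be of weak type. We replace it by a smaller expression, in which the derivatives are shared out among dyadic cubes by a partition of unity (Theorem \ref{rep}).

Section \ref{sec:results} fixes the notation and states the results. Section \ref{sec:proofs} contains the representation formula and the proofs. In Section \ref{sec:app} we deduce a substitute for the truncation method in every order, and Leibniz-type rules.

\section{Main Results}\label{sec:results}

\subsection{Carnot groups}

We refer to \cite{BLU07} for background. Let $\cg$ be a Carnot group on $\re^n$ with dilations $\delta_r$, homogeneous dimension $Q$ and a system $\X$ of left-invariant generators. The Carnot--Carath\'eodory metric $d$ is left-invariant and geodesic. Balls are open, $r(B)$ is the radius of $B$, $tB$ is the concentric dilate, and $|B|=c_d\,r(B)^Q$. Lebesgue measure is invariant under left and right translations. For $X\in\X$ the integral curve through $x$ is $s\mapsto x\exp(sX)$, and $d(x,x\exp(sX))\le|s|$.

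Functions are real valued. If $I$ is a word of length $|I|$ in the generators, $X^I$ is the corresponding differential operator, and
\[
|\X^jf|=\sum_{|I|=j}|X^If|,\qquad |\X^0f|=|f|.
\]
The space of polynomials of homogeneous degree less than $k$ is denoted by $\poly_k$. We write $\av hE=|E|^{-1}\int_Eh$. For a Young function $\Phi$ with complementary function $\bar\Phi$, we put $\|u\|_{\Phi,E}=\inf\{t>0:\av{\Phi(|u|/t)}E\le1\}$.

\subsection{Main results}

Throughout the paper
\[
k,m\in\mathbb N,\qquad 1\le p_i\le\infty,\qquad \frac1p=\sum_{i=1}^m\frac1{p_i},\qquad p\le q<\infty,
\]
$\mu$ is a locally finite Borel measure, and $0<v_i<\infty$ a.e. The symbol $\vec k$ ranges over the $m$-tuples of nonnegative integers with sum $k$. With the convention $0\cdot\infty=0$, set
\begin{align*}
[\mu,\vec v]&=\sup_B\,r(B)^{k-mQ}\mu(B)^{1/q}\prod_{i=1}^m\|v_i^{-1}\|_{L^{p_i'}(B)},\\
[u,\vec v]_\Phi&=\sup_B\,r(B)^{k-mQ+Q/q}\|u\|_{\Phi,B}\prod_{i=1}^m\|v_i^{-1}\|_{L^{p_i'}(B)},\\
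\cN(\vec f,E)&=\sum_{\vec k}\prod_{i=1}^m\big\||\X^{k_i}f_i|\,v_i\big\|_{L^{p_i}(E)}.
\end{align*}
When $d\mu=u^qdx$, the condition $[\mu,\vec v]<\infty$ is \eqref{eq:bump} with $s=t=1$. We study the Poincar\'e inequality
\begin{equation}\label{P}
\inf_{P\in\poly_k}\Big\|\prod_{i=1}^mf_i-P\Big\|_{L^q(B,\mu)}\le K\,\cN(\vec f,B)
\end{equation}
for all balls $B$ and all $f_i\in C^k(\overline B)$, and the Sobolev inequality
\begin{equation}\label{S}
\Big\|\prod_{i=1}^mf_i\Big\|_{L^q(\mu)}\le K\,\cN(\vec f,\cg),\qquad f_i\in C_c^k(\cg).
\end{equation}
Constants may depend on $\cg$, $\X$, $k$, $m$ and the exponents. They may also depend on $\Phi$ and on $A_{p_i}$ constants when these occur in the hypotheses.

\begin{theor}[Poincar\'e and Sobolev inequalities without bumps]\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $p\le1$;
\item[(b)] $k\ge Q$;
\item[(c)] $m\ge2$, and $p_i<\infty$ and $v_i^{p_i}\in A_{p_i}$ for every $i$.
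\end{enumerate}
Then \eqref{P} and \eqref{S} hold with $K=C[\mu,\vec v]$. In case {\rm(c)}, conversely, \eqref{S} implies $[\mu,\vec v]\le CK$.
\end{theor}

\begin{theor}[One bump suffices]\label{onebump}
Let $p>1$ and let $\Phi$ be a Young function with
\begin{equation}\label{Bpq}
\int_1^\infty\Big(\frac{\bar\Phi(y)}{y^{q'}}\Big)^{p'/q'}\frac{dy}y<\infty .
\end{equation}
Then \eqref{P} and \eqref{S} hold for $d\mu=u^qdx$ with $K=C[u,\vec v]_\Phi$.
\end{theor}

Condition \eqref{Bpq} is the condition $\bar\Phi\in B_{q',p'}$ of \cite{CM13}. For $\Phi(y)=y^q\log^\beta(e+y)$ it says that $\beta>q/p'$, which is $\beta>p-1$ when $p=q$.

\begin{theor}[Sharpness]\label{sharp}
Let $p>1$, $k<Q$ and $\frac1p-\frac1q\le\frac kQ$. Let $\Phi(y)=y^q\omega(y)$ be a Young function, where $\omega$ is positive and nondecreasing and $\omega(2y)/\omega(y)\to1$ as $y\to\infty$. If \eqref{Bpq} fails, then there are weights with $[u,\vec v]_\Phi<\infty$ for which both \eqref{P} and \eqref{S} fail, with $d\mu=u^qdx$, for every finite $K$. This remains so if the $v_i$ are required to carry a power bump as in \eqref{eq:bump}, for some $t>1$.
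\end{theor}

If $\frac1p-\frac1q>\frac kQ$, then $[u,\vec v]_\Phi<\infty$ forces $u=0$ a.e., by Lebesgue's differentiation theorem. Apart from this vacuous case, Theorem \ref{main} and Theorem \ref{sharp} with $\omega=1$ show that \emph{the unbumped condition implies \eqref{eq:MN} for all weights if and only if $p\le1$ or $k\ge Q$.}

\begin{remark}
Theorems \ref{main}(a) and \ref{onebump} contain Theorems 1 and 2 of \cite{MN}. There, as here, the right-hand side must include all words in the generators, and not only ordered monomials. Indeed, in the Heisenberg group with $X=\partial_x+2y\partial_s$ and $Y=\partial_y-2x\partial_s$, the function $s+2xy\notin\poly_2$ is annihilated by $X^2$, $XY$ and $Y^2$.
\end{remark}

\begin{remark}
Theorem \ref{main} cannot be obtained from bounds for $\mathcal I_k$. Let $m=p_1=p_2=2$, $q=1$, $k<2Q$, $|x|=d(0,x)$ and $B_0=B(0,1)$. Take
\[
d\mu=\chi_{B_0}dx,\qquad v_1=(1+|x|)^{k-3Q/2},\qquad v_2=(1+|x|)^Q .
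\]
Then $[\mu,\vec v]<\infty$. For $h\ge0$ we have $\mathcal I_k(h,\chi_{B_0})\gtrsim\int hv_1\,(1+|y|)^{-Q/2}dy$ on $B_0$, and this is infinite for some $h$ with $hv_1\in L^2$.
\end{remark}

\begin{remark}
We do not claim a characterization for arbitrary $v_i$. For those, $[\mu,\vec v]<\infty$ is not necessary, as Hardy's inequality in $\re^n$ with $v=|x|^a$ and $a$ large shows.
\end{remark}

We end with an example in which the $v_i$ are arbitrary. Let
\[
\mathcal W(x)=\sup_{B\ni x}\,r(B)^{k-mQ+Q/p}\prod_{i=1}^m\|v_i^{-1}\|_{L^{p_i'}(B)}.
\]
Theorems \ref{main}(a) and \ref{onebump} apply to $u=1/\mathcal W$ with $q=p$. For $f_i\in C_c^k(\cg)$ they give
\[
\int_\cg\Big(\frac{|f_1\cdots f_m|}{\mathcal W}\Big)^pdx\le C\,\cN(\vec f,\cg)^p ,
\]
with $C$ independent of the weights.

\section{Proofs of Theorem \ref{main}, Theorem \ref{onebump}, and Theorem \ref{sharp}}\label{sec:proofs}

Theorems \ref{main} and \ref{onebump} follow from the representation formula of Section \ref{secc:rep}. The next two subsections prepare its proof.

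\subsection{Polynomials and dyadic cubes}

We use two known results.

\begin{theorA}[{\cite[Corollary E]{LW00}}]
Let $B$ be a ball of radius $r$ in a Carnot group, $k\ge1$ and $f\in C^k(B)$. For some $P\in\poly_k$ and all $x\in B$,
\[
|f(x)-P(x)|\le C\int_B|\X^kf(y)|\,d(x,y)^{k-Q}dy+Cr^k\av{|\X^kf|}B .
\]
\end{theorA}

The second is \cite[Theorem 4.1]{HK12}, specialized to a space with $|B|=c_d\,r(B)^Q$.

\begin{theorB}
There are finitely many countable families of bounded Borel sets, called systems of cubes, with the following properties, where $\ell(S)=\operatorname{diam}S$. Two cubes of one system are nested or disjoint. We have $|S|\approx\ell(S)^Q$. For each $r>0$, every point lies in at most $C$ cubes with $r\le\ell(S)\le2r$. Every ball $B$ lies in a cube with $\ell(S)\approx r(B)$.
\end{theorB}

The letter $S$ always denotes a cube. Sums over $S$ run over all the systems unless we say otherwise.

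We record some consequences of Theorem A. Let $B$ have radius $r$. By translation, dilation and equivalence of norms, for fixed $t\ge1$,
\begin{equation}\label{pol}
r^j\sup_{tB}|\X^jP|\lesssim\av{|P|}B,\qquad P\in\poly_k .
\end{equation}
For $f\in C^k(\overline B)$ let $P_Bf\in\poly_k$ be a best approximation to $f$ in $L^1(B)$. Integration of Theorem A gives
\begin{equation}\label{L1}
\av{|f-P_Bf|}B\lesssim r^k\av{|\X^kf|}B .
\end{equation}
By \eqref{pol}, Theorem A therefore holds with $P=P_Bf$. Moreover, for $0\le j\le k$ and $x\in B$,
\begin{align}
\sup_B|\X^jP_Bf|&\lesssim\av{|\X^jf|}B,\label{der}\\
|f(x)|&\lesssim\av{|f|}B+\sum_{\nu\ge0}(2^{-\nu}r)^k\av{|\X^kf|\chi_B}{B(x,2^{1-\nu}r)},\label{pt}\\
r^j\av{|\X^jf|}B&\lesssim\av{|f|}B+r^k\av{|\X^kf|}B.\label{interp}
\end{align}
For \eqref{der}, apply \eqref{pol} to $P_Bf-P'$, where $P'$ is a best approximation from $\poly_j$ and $\poly_0=\{0\}$. Then use $\av{|P_Bf-P'|}B\le2\av{|f-P'|}B$ and \eqref{L1} with order $j$. Estimate \eqref{pt} follows from Theorem A and \eqref{der}. For \eqref{interp}, let $|I|=j<k$ and choose a constant $c$ with $\av{|X^If-c|}B\lesssim r\av{|\X^{j+1}f|}B$. Integrating $X^If$ by parts against a normalized test function on $B$ gives $|c|\lesssim r\av{|\X^{j+1}f|}B+r^{-j}\av{|f|}B$. Now iterate in $j$.

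We also need a geometric fact:
\begin{equation}\label{inner}
\parbox{0.82\textwidth}{if $x\in B$ and $0<\rho\le r(B)$, there is a ball $B'$ of radius $\rho$ with $x\in B'\subset B$.}
\end{equation}
Its center is the point on a geodesic from $x$ to the center $x_0$ of $B$ at distance $\rho\,d(x,x_0)/r(B)$ from $x$.

\subsection{A Poincar\'e inequality localized in scale}

As in \cite{MN}, we use the product group $\cg^m$. Its generators $\tilde\X$ are those of the factors, and its metric satisfies $\max_id(x_i,y_i)\le\tilde d(\vec x,\vec y)\le\sum_id(x_i,y_i)$. For $h\ge0$ and $0<\lambda<1$ define the quantile
\[
h^*_\lambda(E)=\inf\{t\ge0:|E\cap\{h>t\}|\le\lambda|E|\}.
\]
For continuous $h\ge0$ on $\cg$ or $\cg^m$ and a generator $Y$, put
\[
O_{Y,r}h(y)=\max_{-r\le s_0\le0}\ \min_{s_0\le s\le s_0+r}h(y\exp(sY)).
\]
This operation, the opening of mathematical morphology, removes the peaks of $h$ that are narrower than $r$ in the direction $Y$. We have $0\le O_{Y,r}h\le h$, and $O_{Y,r}h$ is nonincreasing in $r$. The use of quantiles is in the spirit of Lerner's formula \cite{Ler10}. The idea of sorting the variation of a function by the lengths of intervals on horizontal lines comes from Cheeger, Kleiner and Naor \cite{CKN}.

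\begin{lemma}\label{walk}
There are an integer $L\ge2$ and $\lambda\in(0,\frac12]$ such that, for every continuous $h\ge0$ on $\cg^m$ and every ball $B\subset\cg$ of radius $r$,
\[
\int_{B^m}\big(h-h^*_\lambda((LB)^m)\big)_+\lesssim\sum_{Y\in\tilde\X}\int_{(LB)^m}(h-O_{Y,r}h).
\]
\end{lemma}

\begin{proof}
By Chow's theorem, $\cg^m$ is the union of the images of the countably many polynomial maps $\Gamma(s)=\exp(s_1Y_1)\cdots\exp(s_NY_N)$ with $Y_l\in\tilde\X$. Fix one whose image has positive measure. By Sard's theorem it is a submersion at some point, and hence almost everywhere. So, if $s$ is uniformly distributed in $[-1,1]^N$, the law of $\Gamma(s)$ is absolutely continuous. Let $L=N+1$. Choose $\lambda$ so small that $\mathbb P(\Gamma(s)\in E)\le2^{-N-1}$ whenever $|E|\le\lambda|B(0,L)|^m$.

Fix $t>h_\lambda^*((LB)^m)$ and put
\[
A=(LB)^m\cap\{h>t\},\qquad Z=A\cap\{\min_YO_{Y,r}h\le t\}.
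\]
Given $y_0\in A\cap B^m$, let $y_l=y_{l-1}\exp(rs_lY_l)$ for $1\le l\le N$. These points stay in $(LB)^m$. If $y_{l-1}\in A\setminus Z$, then $y_l\in A$ for at least half of the values of $s_l$. By induction,
\[
\mathbb P(y_N\in A)\ge2^{-N}-\sum_{l=0}^{N-1}\mathbb P(y_l\in Z).
\]
On the other hand $y_N=y_0\,\delta_r\Gamma(s)$ and $|A|\le\lambda|LB|^m$, so $\mathbb P(y_N\in A)\le2^{-N-1}$. Hence $\sum_l\mathbb P(y_l\in Z)\ge2^{-N-1}$. We integrate in $y_0$. Since right translations preserve measure, $2^{-N-1}|A\cap B^m|\le N|Z|$. Integration in $t$ finishes the proof.
\end{proof}

We keep these $L$ and $\lambda$. Given $r_0>0$, write $r_j=L^{-j}r_0$ and $\cR=\{r_j:j\in\mathbb Z\}$.

\begin{lemma}\label{return}
For $g\in C^1(\cg)$ there are Borel functions $\varphi_R\ge0$, $R\in\cR$, with $\sum_R\varphi_R\le C$ and the following properties. If $X\in\X$, $\rho\le R$ belong to $\cR$, and $h=|\alpha g-c|$ with $\alpha,c\in\re$, then for every ball $B(x,r)$
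\begin{align}
\int_{B(x,r)}(h-O_{X,\rho}h)&\le|\alpha|(\rho R)^{1/2}\int_{B(x,r+\rho)}|\X g|\,\varphi_R,\label{ret1}\\
O_{X,\rho}|g|-O_{X,R}|g|&\le(R/\rho)^{1/(2m)}|g|\,\varphi_R.\label{ret2}
\end{align}
\end{lemma}

\begin{proof}
Consider the return time
\[
\sigma_X(y)=\inf\{s>0:g(y\exp(sX))=g(y)\}\in[0,\infty].
\]
It is a Borel function, since each $\{\sigma_X\ge s\}$ is a $G_\delta$ set. With $0/0=0$, define
\[
\varphi_R=\sum_{X\in\X}\bigg[\Big(\frac{\sigma_X}R\Big)^{\frac12}\chi_{\{\sigma_X\le R\}}+\sum_{\substack{\rho'\in\cR\\ \rho'\le R}}\Big(\frac{\rho'}R\Big)^{\frac1{2m}}\frac{O_{X,\rho'/L}|g|-O_{X,\rho'}|g|}{|g|}\bigg].
\]
The sums in $R$ are geometric, and the remaining sum in $\rho'$ telescopes. Thus $\sum_R\varphi_R\le C$. Keeping only the terms with $\rho<\rho'\le R$ gives \eqref{ret2}.

To prove \eqref{ret1}, fix $y$, write $y_s=y\exp(sX)$, and suppose that $O_{X,\rho}h(y)\le t<h(y)$. The component $(s_0,s_1)$ of $\{s:h(y_s)>t\}$ that contains $0$ has length at most $\rho$. As $t\ge0$, the function $\alpha g-c$ has constant sign along it. It follows that $\sigma_X(y_{s_0})=s_1-s_0$. So $t=h(y_{s_0})$ belongs to the image of
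\[
J=\{s<0:|s|<\sigma_X(y_s)\le\rho\}
\]
under the locally Lipschitz map $s\mapsto h(y_s)$. Estimating the measure of that image, we get
\[
h(y)-O_{X,\rho}h(y)\le|\alpha|\int_J|Xg(y_s)|\,ds .
\]
Integrate over $y\in B(x,r)$ and, for each $s$, change variables from $y$ to $y_s$. The result is at most $|\alpha|\int_{B(x,r+\rho)}|Xg|\,\sigma_X\chi_{\{\sigma_X\le\rho\}}$. Finally, $\sigma_X\chi_{\{\sigma_X\le\rho\}}\le(\rho R)^{1/2}\varphi_R$.
\end{proof}

By adding such families, we can make one family $(\varphi_R)$ serve any fixed finite number of functions $g$.

\begin{lemma}\label{prod}
Let $g_1,\dots,g_m\in C^1(\cg)$, let $(\varphi_R)$ serve all of them, and put $G(\vec y)=\prod_ig_i(y_i)$ and $\lambda'=\lambda L^{-Q}$. For $x\in\cg$ and $R\in\cR$ let $D(x,R)=\sum_iE_i\prod_{l\ne i}M_l$, where
\[
E_i=R\av{|\X g_i|\varphi_R}{B(x,R)},\qquad M_i=|g_i|^*_{\lambda'}(B(x,R))+\av{|g_i|\varphi_R}{B(x,R)} .
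\]
Then, for all $c\in\re$ and $j\ge0$,
\[
\av{|G-c|}{B(x,r_j)^m}\lesssim\av{|G-c|}{B(x,r_0)^m}+\sum_{\nu=1}^jD(x,L^3r_\nu).
\]
\end{lemma}

\begin{proof}
Let $h=|G-c|$, $t_j=h^*_\lambda(B(x,r_j)^m)$ and $e_j=\av{(h-t_{j-1})_+}{B(x,r_j)^m}$. Chebyshev's inequality gives $t_0\le\lambda^{-1}\av h{B(x,r_0)^m}$ and $t_j\le t_{j-1}+e_j/\lambda$. Also $\av h{B(x,r_j)^m}\le t_{j-1}+e_j$. So it is enough to prove $e_j\lesssim D(x,R)$ for $R=L^3r_j$.

Write $B=B(x,r_j)$ and $b_i=\av{|g_i|}{LB}$. Apply Lemma \ref{walk}, and then \eqref{ret1} with $\rho=r_j$ in each variable, the other variables being frozen. This gives
\begin{equation}\label{e1}
e_j\lesssim\sum_iE_i\prod_{l\ne i}b_l .
\end{equation}
Since $h\le t_{j-1}$ on at least half of $(LB)^m$, we have $|c|\le t_{j-1}+2\prod_lb_l$. Together with $h\le|c|+|G|$, this gives
\begin{equation}\label{e2}
e_j\lesssim\prod_lb_l .
\end{equation}
Next, Lemma \ref{walk} for the function $\vec y\mapsto|g_i(y_1)|$ and the ball $LB$ shows that
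\[
b_i\lesssim|g_i|^*_\lambda(L^2B)+\sum_{X\in\X}\av{|g_i|-O_{X,R}|g_i|}{L^2B}.
\]
The first term is at most $M_i$. Given $T\ge1$, choose $\rho\in\cR$ with $\rho\le r_j$ and $R/\rho\approx T^2$. Add and subtract $O_{X,\rho}|g_i|$, and use \eqref{ret1} and \eqref{ret2}. We obtain
\begin{equation}\label{e3}
b_i\lesssim T^{1/m}M_i+T^{-1}E_i,\qquad T\ge1 .
\end{equation}
We may assume $M_i>0$, by replacing $M_i$ with $M_i+\varepsilon$ and letting $\varepsilon\to0$. Let $\tau=\max_iE_i/M_i$. If $\tau\le1$, combine \eqref{e1} with \eqref{e3} for $T=1$. If $\tau>1$, combine \eqref{e2} with \eqref{e3} for $T=\tau$. In both cases $e_j\lesssim\tau\prod_lM_l\le D(x,R)$.
\end{proof}

The last lemma removes the quantiles.

\begin{lemma}\label{regroup}
Let $S$ range over the cubes of one system with $\ell(S)\le\ell_0$. Let $0<\eta<1$, let $h_1,\dots,h_m\ge0$ be bounded and vanish outside a set $U$, and let $\psi_S\ge0$ satisfy $\sum_S\psi_S\le1$. Put $b_S=\prod_i\big((h_i)^*_\eta(S)+\av{h_i\psi_S}S\big)$. Then there are $\phi_S\ge0$ with $\sum_S\phi_S\le C_\eta\chi_U$ and
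\[
\sum_S\ell(S)^kb_S\chi_S\le C_\eta\sum_S\ell(S)^k\prod_i\av{h_i\phi_S}S\,\chi_S .
\]
\end{lemma}

\begin{proof}
Let $\kappa=(4/\eta)^m$. For $s\in\mathbb Z$ let $\cF_s$ be the family of maximal cubes with $b_S>\kappa^s$, and let $\Omega_s$ be its union. These families are empty for large $s$, and each cube of $\cF_{s+1}$ lies in a cube of $\cF_s$. Summing a geometric series in $\ell(S)$, we get
\begin{equation}\label{reg1}
\sum_S\ell(S)^kb_S\chi_S\le C_\eta\sum_s\kappa^s\sum_{S\in\cF_s}\ell(S)^k\chi_S .
\end{equation}
By downward induction on $s$ we construct, for $S\in\cF_s$, functions $\phi_{S,s}\ge0$ vanishing outside $S$ such that
\begin{equation}\label{reg2}
\prod_i\av{h_i\phi_{S,s}}S\ge\kappa^s .
\end{equation}
Call $(S,s)$ good if $|S\cap\Omega_{s+1}|\le\frac\eta2|S|$. In that case set
\[
\phi_{S,s}=\psi_S\chi_S+\tfrac2\eta\chi_{S\setminus\Omega_{s+1}}.
\]
Since $h_i\ge(h_i)^*_\eta(S)$ on a subset of $S$ of measure at least $\eta|S|$, the product in \eqref{reg2} is at least $b_S$. If $(S,s)$ is not good, set $\phi_{S,s}=\frac12\sum_{S'}\phi_{S',s+1}$, where $S'$ runs over the cubes of $\cF_{s+1}$ inside $S$. H\"older's inequality and the induction hypothesis give
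\[
\prod_i\Big(\int h_i\phi_{S,s}\Big)^{\frac1m}\ge\frac12\sum_{S'}\prod_i\Big(\int h_i\phi_{S',s+1}\Big)^{\frac1m}\ge\frac\eta4\,\kappa^{\frac{s+1}m}|S|=\kappa^{\frac sm}|S|,
\]
which is \eqref{reg2}.

If $(S,s)$ is good, then $\kappa^s<b_S\le\kappa^{s+1}$, so $S$ determines $s$. The sets $S\setminus\Omega_{s+1}$ are pairwise disjoint. Hence the sum of $\phi_{S,s}$ over good pairs is at most $1+2/\eta$. Each of these functions reappears at most once at level $s-j$, with coefficient $2^{-j}$. So the sum over all pairs is at most $2+4/\eta$. By \eqref{reg1} and \eqref{reg2}, the functions $\phi_S=\chi_U\sum_{s:\,S\in\cF_s}\phi_{S,s}$ have the required properties.
\end{proof}

\subsection{A multilinear representation formula with disjoint pieces}\label{secc:rep}

Write $F=\prod_if_i$. For a family $\phi=(\phi_S)$ of nonnegative measurable functions, set
\[
a_S(\phi)=\ell(S)^k\sum_{\vec k}\prod_{i=1}^m\av{|\X^{k_i}f_i|\,\phi_S}S .
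\]

\begin{theor}[Representation formula]\label{rep}
Let $B$ be a ball and $f_1,\dots,f_m\in C^k(\overline B)$. There are $P\in\poly_k$ and functions $\phi_S\ge0$ with
\[
\sum_S\phi_S\le\chi_B
\]
such that, at every $x\in B$,
\begin{equation}\label{repf}
|F(x)-P(x)|\le C\sum_Sa_S(\phi)\chi_S(x).
\end{equation}
Moreover, $\sup_B|P|\le C\prod_i\av{|f_i|}B$, and $\phi_S=0$ if $\ell(S)>Cr(B)$. If $k\ge Q$, the same statement holds with a supremum in place of the sum in \eqref{repf}. The constant $C$ depends only on $\cg$, $\X$, $k$ and $m$.
\end{theor}

If every $\phi_S$ is replaced by $\chi_B$, then \eqref{repf} becomes a dyadic form of \cite[Corollary 1]{MN}.

\begin{proof}
The quantity $a_S(\phi)$ is superadditive in $\phi$ and homogeneous of degree $m$. So we may add families together, and it is enough to obtain $\sum_S\phi_S\le C\chi_B$. For a ball $V\subset B$ put $a(V)=r(V)^k\sum_{\vec k}\prod_i\av{|\X^{k_i}f_i|}V$. Let $\Lambda=L^3+5m$.

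\medskip\noindent\emph{Step 1: interior balls.}
Let $W=B(z,r_0)$ satisfy $2\Lambda W\subset B$. Only the values of the $f_i$ on $\Lambda W$ will enter the estimates, so after a cutoff we may assume $f_i\in C^k(\cg)$. Let $\tilde W$ be the $\tilde d$-ball with center $(z,\dots,z)$ and radius $5mr_0$. Then $(5W)^m\subset\tilde W\subset(\Lambda W)^m$. Define
\[
\mathbf F(\vec y)=\prod_if_i(y_i),\qquad\Pi_W=P_{\tilde W}\mathbf F,\qquad H=\mathbf F-\Pi_W,
\]
and let $P_W(x)=\Pi_W(x,\dots,x)$, which belongs to $\poly_k$. By \eqref{L1} and \eqref{interp} in $\cg^m$,
\begin{equation}\label{top}
\av{|H|}{\tilde W}+r_0^{k-1}\av{|\tilde\X^{k-1}H|}{\tilde W}\lesssim a(\Lambda W).
\end{equation}
Let $x\in W$. If $k=1$, then $|F(x)-P_W(x)|=\lim_j\av{|H|}{B(x,r_j)^m}$. If $k\ge2$, then \eqref{pt} with order $k-1$, on the $\tilde d$-ball of radius $r_0$ about $(x,\dots,x)$, gives
\[
|F(x)-P_W(x)|\lesssim\av{|H|}{\tilde W}+\sum_{j\ge0}r_j^{k-1}\av{|\tilde\X^{k-1}H|}{B(x,r_j)^m}.
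\]
Each derivative of $H$ of order $k-1$ has the form $G-c$ of Lemma \ref{prod}, with $g_i=X^{I_i}f_i$ and $\sum_i|I_i|=k-1$. Take one family $(\varphi_R)$ for all these functions, and call the corresponding quantities $D_{\vec I}$. For every $k\ge1$, Lemma \ref{prod} and \eqref{top} now yield
\[
|F(x)-P_W(x)|\lesssim a(\Lambda W)+\sum_{\vec I}\ \sum_{R\in\cR,\ R\le L^2r_0}R^{k-1}D_{\vec I}(x,R).
\]

Each ball $B(x,R)$ in this sum lies in $\Lambda W$. It also lies in a cube $S$ with $C^{-1}R\le\ell(S)\le CR$. Let $\psi_S=c\chi_S\sum_R\varphi_R$, the sum being over the boundedly many $R\in\cR$ that satisfy these two inequalities. By Theorem B, $\sum_S\psi_S\le1$ if $c$ is small. Each of the $m$ terms of $R^{k-1}D_{\vec I}(x,R)$ is at most $C\ell(S)^kb_S$, where $b_S$ is as in Lemma \ref{regroup}, $\eta$ is a small structural constant, and $h_i=|\X^{k_i}f_i|\chi_{\Lambda W}$ for a suitable $\vec k$. Apply that lemma to each $\vec k$ and each system, with $\ell_0\approx r_0$, and add the resulting families. We get a family $\phi^W$ with $\sum_S\phi^W_S\le C\chi_{\Lambda W}$ and
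\begin{equation}\label{local}
|F-P_W|\lesssim a(\Lambda W)+\sum_Sa_S(\phi^W)\chi_S\qquad\text{on }W .
\end{equation}

\medskip\noindent\emph{Step 2: the whole ball.}
We use the standard chain argument. Let $x_0$ be the center of $B$, $\Delta(x)=r(B)-d(x_0,x)$ and $\varepsilon=1/(100\Lambda)$. By Vitali's lemma, $B$ is covered by countably many balls $W=B(z,\varepsilon\Delta(z))$, $z\in B$, such that the balls $\frac15W$ are disjoint. On $2\Lambda W$ we have $|\Delta-\Delta(z)|\le\Delta(z)/50$. Hence $2\Lambda W\subset B$, and the balls $\Lambda W$ have bounded overlap. If $W$ meets $W'$, then $W'\subset5W$, so $(W')^m\subset\tilde W\cap\tilde W'$. With $t=3/\varepsilon$, \eqref{top} and \eqref{pol} for $\Pi_W-\Pi_{W'}$ then give
\[
\sup_{tW'}|P_W-P_{W'}|\lesssim a(\Lambda W)+a(\Lambda W').
\]
Fix $W_0\ni x_0$ and let $P=P_{W_0}$. Since $r(W_0)\approx r(B)$, the bound for $\sup_B|P|$ follows from \eqref{der} and \eqref{pol}.

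Given $x\in B$, join $x_0$ to $x$ by a geodesic. By connectedness there are distinct balls $W_0,\dots,W_J$ of the cover, all meeting the geodesic, such that consecutive ones intersect and $x\in W_J$. Every point $y$ of the geodesic satisfies $d(x,y)<\Delta(y)$, so $x\in tW_j$ for all $j$. Therefore
\[
|F(x)-P(x)|\le|F(x)-P_{W_J}(x)|+C\sum_Wa(\Lambda W)\chi_{tW}(x).
\]
Choose cubes $S_W\supset tW$ with $\ell(S_W)\approx r(W)$. In view of \eqref{local}, inequality \eqref{repf} holds with
\[
\phi_S=\sum_W\phi_S^W+\sum_{W:\,S_W=S}\chi_{\Lambda W}.
\]
By bounded overlap, $\sum_S\phi_S\le C\chi_B$.

\medskip\noindent\emph{Step 3: the case $k\ge Q$.}
Now Theorem A gives, for every ball $V\subset B$,
\begin{equation}\label{Linf}
\sup_V|f_i-P_Vf_i|\lesssim r(V)^k\av{|\X^kf_i|}V .
\end{equation}
Let $R=r(B)$. Suppose first that $R^k\int_B|\X^kf_i|\le\int_B|f_i|$ for all $i$. By \eqref{der} and \eqref{Linf}, both $|f_i|$ and $|P_Bf_i|$ are at most $C\av{|f_i|}B$ on $B$. Hence $|F-\prod_iP_Bf_i|\lesssim a(B)$ on $B$. Let $P=P_B(\prod_iP_Bf_i)$. Theorem A, the Leibniz rule and \eqref{der} give $|\prod_iP_Bf_i-P|\lesssim a(B)$ and $|P|\lesssim\prod_i\av{|f_i|}B$ on $B$. So a single cube $S\supset B$, with $\phi_S=\chi_B$, is enough.

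Suppose next that $R^k\int_B|\X^kf_i|>\int_B|f_i|$ for some $i$. We take $P=0$ and choose at each point a radius that balances the two integrals, as in the classical proofs of the Gagliardo--Nirenberg inequalities (see \cite{Maz}). Let $x\in B$ with $F(x)\ne0$, and let $\tau_{x,r}=(1-d(x,\cdot)/r)_+$. The inequalities
\begin{equation}\label{bal}
r^k\int_B|\X^kf_i|\,\tau_{x,r}\le\int_B|f_i|\,\tau_{x,r},\qquad 1\le i\le m,
\end{equation}
are strict for small $r$. One of them fails for $r=4R$, because $\tau_{x,4R}\ge\frac12$ on $B$. So there is $r_x<4R$ for which all of them hold and one is an equality. Put
\[
B_x=B(x,r_x),\qquad\tau_x=\tau_{x,r_x},\qquad\beta_x=\prod_i\av{|f_i|\tau_x\chi_B}{B_x}.
\]
If $y\in B\cap B_x$, use \eqref{inner} to find a ball $V$ of radius $\tau_x(y)r_x/4$ with $y\in V\subset B$. On $V$ we have $\tau_x\ge\tau_x(y)/2$. So \eqref{Linf}, \eqref{der} and \eqref{bal} give, with $N=m(Q+1)$,
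\begin{equation}\label{tent}
|F(y)|\le C_0\,\tau_x(y)^{-N}\beta_x .
\end{equation}

Say that $x$ has class $j\ge0$ if $2^{-j-1}<r_x/(4R)\le2^{-j}$. For $j=0,1,\dots$ in turn, select points $x$ of class $j$, one at a time and for as long as possible, subject to the rule
\[
|F(x)|>2^NC_0\beta_z\quad\text{for every earlier selected $z$ with }B_z\cap B_x\ne\emptyset .
\]
By \eqref{tent}, a selected $x$ satisfies $d(x,z)>r_z/2$ for all earlier $z$. Hence each stage terminates, and the selected balls of one class have bounded overlap. When its stage ends, every $x$ with $F(x)\ne0$ violates the rule for some selected $z$ with $r_x\le2r_z$. Thus
\begin{equation}\label{cover}
|F|\lesssim\sup_z\beta_z\chi_{3B_z}\qquad\text{on }B,
\end{equation}
where $z$ runs over the selected points.

We claim that $\sum_z\tau_z\le C$. Let $z_1,\dots,z_J$ be selected points, listed in order of selection, whose balls contain a point $y$. The rule and \eqref{tent} give $\beta_{z_{l+1}}>2^N\beta_{z_l}$. Hence $|F(z_J)|>2^{N(J-l)}C_0\beta_{z_l}$ for $l<J$, and \eqref{tent} forces $\tau_{z_l}(z_J)\le2^{l-J}$. Therefore
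\[
\tau_{z_l}(y)\le2^{l-J}+r_{z_J}/r_{z_l}.
\]
The sum over $l$ is bounded, since each class contributes boundedly many terms and no class exceeds that of $z_J$. This proves the claim.

Choose cubes $S_z\supset3B_z$ with $\ell(S_z)\approx r_z$, and let $\phi_S=\chi_B\sum_{z:\,S_z=S}\tau_z$. The equality in \eqref{bal} gives $\beta_z\lesssim a_{S_z}(\phi)$, and \eqref{cover} finishes the proof.
\end{proof}

\subsection{The weighted estimates}\label{secc:weights}

In each proof below, \eqref{P} is obtained with a polynomial satisfying $\sup_B|P|\lesssim\prod_i\av{|f_i|}B$. For compactly supported $f_i$ and $B=B(0,R)$, this bound tends to $0$ as $R\to\infty$. So \eqref{S} follows by Fatou's lemma.

For $\phi$ with $\sum_S\phi_S\le\chi_B$, write $a_S=a_S(\phi)$ and
\[
n_S=\sum_{\vec k}\prod_i\big\||\X^{k_i}f_i|\,v_i\phi_S\big\|_{L^{p_i}}.
\]
H\"older's inequality, first for integrals and then for sums, gives
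\begin{equation}\label{holder}
a_S\lesssim n_S\,\ell(S)^{k-mQ}\prod_i\|v_i^{-1}\|_{L^{p_i'}(S)},\qquad\Big(\sum_Sn_S^p\Big)^{1/p}\lesssim\cN(\vec f,B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, cases {\rm(a)} and {\rm(b)}]
In both cases Theorem \ref{rep} gives $|F-P|^p\lesssim\sum_Sa_S^p\chi_S$ on $B$. By the triangle inequality in $L^{q/p}(\mu)$ and \eqref{holder},
\[
\|F-P\|_{L^q(B,\mu)}^p\lesssim\sum_Sa_S^p\,\mu(S)^{p/q}\lesssim[\mu,\vec v]^p\,\cN(\vec f,B)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case {\rm(c)}]
For the converse, let every $f_i$ be a standard cutoff equal to $1$ on $B$ and supported in $2B$. Then \eqref{S} gives $\mu(B)^{1/q}\lesssim Kr(B)^{-k}\prod_i\|v_i\|_{L^{p_i}(2B)}$. The $A_{p_i}$ condition says that $\|v_i\|_{L^{p_i}(2B)}\|v_i^{-1}\|_{L^{p_i'}(2B)}\lesssim|B|$. Hence $[\mu,\vec v]\lesssim K$.

For the direct statement we may assume $p>1$, by case (a). Then all $p_i>1$, and the Hardy--Littlewood maximal operator $\cM$ is bounded for each of the norms $\|h\|_i=\|hv_i\|_{L^{p_i}}$. Our polynomial will not depend on $\mu$. If $g\ge0$ has norm $1$ in $L^{(q/p)'}(\mu)$, then $(\int_Vg\,d\mu)^{1/p}\le\mu(V)^{1/q}$ for every ball $V$. By duality we may therefore assume $q=p$. We normalize $[\mu,\vec v]=1$, and assume that no $f_i$ vanishes identically on $B$.

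Let $h_{i,j}=|\X^jf_i|\chi_B$. Let $\rho$ be the largest number in $(0,r(B)]$ such that $\rho^k\|h_{i,k}\|_i\le\|h_{i,0}\|_i$ for all $i$. Take $x\in B$, $0<\theta\le1$ and a ball $B'$ of radius $\theta\rho$ as in \eqref{inner}. For $j<k$, estimate \eqref{pt} with order $k-j$ gives
\begin{equation}\label{hed}
h_{i,j}(x)\lesssim\av{h_{i,j}}{B'}+(\theta\rho)^{k-j}\cM h_{i,k}(x).
\end{equation}
Taking $\theta=1$ and using \eqref{interp}, we obtain
\begin{equation}\label{winterp}
\rho^j\|h_{i,j}\|_i\lesssim\|h_{i,0}\|_i,\qquad0\le j\le k .
\end{equation}

Put $\rho_\nu=2^{-\nu}C_1\rho$, where $C_1\ge2$ is a large constant, and $T_\nu^{\vec j}(x)=\prod_i\av{h_{i,j_i}}{B(x,\rho_\nu)}$. If $\rho=r(B)$, Theorem \ref{rep} provides $P$ with
\begin{equation}\label{scales}
|F-P|\lesssim\sum_{\vec k}\sum_{\nu\ge0}\rho_\nu^k\,T_\nu^{\vec k}\qquad\text{on }B .
\end{equation}
If $\rho<r(B)$, we apply Theorem \ref{rep} on the balls of radius $\rho$ from \eqref{inner}. This gives \eqref{scales} with $P=0$ and the extra term $T_0^{\vec0}$ on the right.

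Fix $\nu$. Cover $\cg$ by the balls $V$ of radius $\rho_\nu$ centered at a maximal $\rho_\nu$-separated set, and put
\[
\varepsilon_V=\rho_\nu^k\,|V|^{-m}\mu(V)^{1/p}\prod_i\|v_i^{-1}\|_{L^{p_i'}(2V)}\lesssim1 .
\]
Call $V$ heavy if $\varepsilon_V>2^{-\nu k/2}$, and let $U_\nu$ be the union of the balls $2V$ with $V$ heavy. We have $\rho_\nu^{kp}\int(T_\nu^{\vec j})^pd\mu\lesssim\sum_V\varepsilon_V^p\prod_i\|h_{i,j_i}\chi_{2V}\|_i^p$. By H\"older's inequality and bounded overlap,
\begin{equation}\label{single}
\rho_\nu^k\|T_\nu^{\vec j}\|_{L^p(\mu)}\lesssim2^{-\nu k/2}\prod_i\|h_{i,j_i}\|_i+\prod_i\|h_{i,j_i}\chi_{U_\nu}\|_i .
\end{equation}
In particular $\|T_0^{\vec0}\|_{L^p(\mu)}\lesssim\rho^{-k}\prod_i\|h_{i,0}\|_i$. When $\rho<r(B)$, the last quantity is at most $\cN(\vec f,B)$, by the maximality of $\rho$.

The sets $U_\nu$ are thin. Indeed, a heavy ball satisfies
\[
|V|\lesssim(2^{-\nu k/2}\rho_0^k)^{\frac1m}\mu(V)^{\frac1{mp}}\prod_i\Big(\int_{2V}v_i^{-p_i'}\Big)^{\frac1{mp_i'}},
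\]
and $\frac1{mp}+\sum_i\frac1{mp_i'}=1$. Let $Z$ be a ball of radius $\rho_0$, and sum over the heavy $V$ for which $2V$ meets $Z$. H\"older's inequality and the hypothesis on the ball $5Z$ give $|U_\nu\cap Z|\lesssim2^{-\nu k/(2m)}|Z|$. By the $A_\infty$ property, there is $\epsilon>0$ with $\|\chi_{U_\nu\cap Z}\|_i\lesssim2^{-\nu\epsilon}\|\chi_Z\|_i$ for all $i$.

For $x\in Z$, the first term in \eqref{hed} is at most $C\theta^{-Q}\inf_Z\cM h_{i,j}$. Take $\theta=2^{-\nu\epsilon/(Q+1)}$, and sum over a cover of $\cg$ by balls $Z$ with bounded overlap. For $j<k$ we get
\[
\|h_{i,j}\chi_{U_\nu}\|_i\lesssim\theta\big(\|h_{i,j}\|_i+\rho^{k-j}\|h_{i,k}\|_i\big).
\]
Since $m\ge2$, every $\vec k$ has an entry $k_i<k$. We use the last estimate for that factor. By \eqref{winterp}, $\rho^{k-k_i}\prod_{l\ne i}\|h_{l,k_l}\|_l\lesssim\prod_{l\ne i}\|h_{l,0}\|_l$. Hence, for $\vec j=\vec k$, the right side of \eqref{single} is at most
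\[
C\big(2^{-\nu k/2}+2^{-\nu\epsilon/(Q+1)}\big)\cN(\vec f,B).
\]
Summing over $\nu$ in \eqref{scales} proves \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onebump}]
Apply Theorem \ref{rep} to the $m+1$ functions $f_1,\dots,f_m,1$. With $a_S$ still formed from $f_1,\dots,f_m$, we get
\[
|F-P|\lesssim\sum_S\av{\phi_S}S\,a_S\chi_S .
\]
Let $w\ge0$ with $\|w\|_{L^{q'}}=1$. Put $\beta=\frac1{q'}-\frac1{p'}\ge0$ and $\cM'w=\sup_S|S|^\beta\|w\|_{\bar\Phi,S}\chi_S$. We use $\av{uw}S\le2\|u\|_{\Phi,S}\|w\|_{\bar\Phi,S}$, then \eqref{holder}, and then $\av{\phi_S}S\le1$:
\begin{align*}
\int_B|F-P|\,uw&\lesssim[u,\vec v]_\Phi\sum_Sn_S\av{\phi_S}S|S|^{1/q'}\|w\|_{\bar\Phi,S}\\
&\lesssim[u,\vec v]_\Phi\,\cN(\vec f,B)\Big(\sum_S\int_S\phi_S\,(\cM'w)^{p'}\Big)^{1/p'}.
\end{align*}
It remains to show that $\|\cM'w\|_{L^{p'}}\lesssim1$. In $\re^n$ this is a result of \cite{CM13}; we include a proof.

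By monotone convergence we may restrict $\cM'$ to finitely many cubes of one system. Let $d_j=|\{\cM'w>2^j\}|$. When $d_j>0$ put $t_j=2^jd_j^{-\beta}$, so that $t_{j+1}\ge2t_j$. The level set is a disjoint union of cubes with $\|w\|_{\bar\Phi,S}>t_j$, whence $d_j\le\int_{\{\cM'w>2^j\}}\bar\Phi(w/t_j)$. Choose $c>0$ with $\bar\Phi(c)\le\frac12$, and let $b(y)=y^{-q'}\bar\Phi(y)\chi_{\{y>c\}}$. Absorbing the part of the integral where $w\le ct_j$, we find
\[
(2^{jp'}d_j)^{q'/p'}=t_j^{q'}d_j\le2\int w^{q'}\,b(w/t_j).
\]
We have $b(y)\le2^{q'}b(y')$ for $y\le y'\le2y$. So \eqref{Bpq} gives $\sum_jb(y/t_j)^{p'/q'}\le C$ for every $y$. Minkowski's inequality in $\ell^{p'/q'}$ now yields $\sum_j2^{jp'}d_j\le C$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $j\ge0$ let
\[
\gamma_j=2^{-jQ/q}\Phi^{-1}(2^{jQ})=\omega(\Phi^{-1}(2^{jQ}))^{-1/q}.
\]
This sequence is nonincreasing, and $\gamma_{j+1}/\gamma_j\to1$. Put $y_j=\bar\Phi^{-1}(2^{jQ})$, so that $y_{j+1}\le2^Qy_j$. Since $\Phi^{-1}(y)\bar\Phi^{-1}(y)\approx y$, we have $\bar\Phi(y)y^{-q'}\lesssim\gamma_j^{q'}$ on $[y_j,y_{j+1}]$. The failure of \eqref{Bpq} therefore implies that
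\[
\Sigma_N:=\sum_{j=1}^N\gamma_j^{p'}\to\infty .
\]
Let $B_j=B(0,2^j)$, $\Omega_0=B_0$ and $\Omega_j=B_j\setminus B_{j-1}$ for $j\ge1$. On $\Omega_j$ define
\[
v_1=2^{j(k-Q/p_1)}\gamma_j^{-p'/p_1'},\qquad v_i=2^{-jQ/p_i}\gamma_j^{p'/p_i}\quad(i\ge2).
\]
Then $\prod_iv_i^{-1}=2^{j(Q/p-k)}\gamma_j$ on $\Omega_j$. Let $u_N=2^{-NQ/q}\chi_{B_N}$ for $N\ge0$.

We first check the bump condition for $u_N$, uniformly in $N$. Because $k<Q$, we can fix $t>1$ such that, for each $i$, the integrals $\int_{\Omega_j}v_i^{-tp_i'}$ eventually grow geometrically in $j$. Given a ball $B$, let $j\ge0$ be least with $B\subset B_j$. Either $r(B)\approx2^j$, or $B$ meets no $\Omega_l$ with $l<j-1$. In both cases $\av{v_i^{-tp_i'}}B^{1/(tp_i')}$ is at most a constant times the value of $v_i^{-1}$ on $\Omega_j$. Since $r(B)\le2^j$ and $k+Q/q-Q/p\ge0$,
\[
r(B)^{k+Q/q-Q/p}\prod_i\av{v_i^{-tp_i'}}B^{1/(tp_i')}\lesssim2^{jQ/q}\gamma_j .
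\]
If $j\le N+1$, then $\|u_N\|_{\Phi,B}\lesssim2^{-jQ/q}$. If $j\ge N+2$ and $B$ meets $B_N$, then $r(B)\approx2^j$, and
\[
\|u_N\|_{\Phi,B}\lesssim\|u_N\|_{\Phi,B_j}=2^{-jQ/q}/\gamma_{j-N}\le2^{-jQ/q}/\gamma_j .
\]
This proves the uniform bound. Choose $N_\nu$ with $\Sigma_{N_\nu}^{1/p'}\ge4^\nu$. By the triangle inequality,
\[
u=u_0+\sum_{\nu\ge1}2^{-\nu}u_{N_\nu+1}
\]
satisfies the same condition.

Take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_0$. Let $\zeta_j=\zeta\circ\delta_{2^{1-j}}$; its derivatives vanish outside $\Omega_j$. For $N=N_\nu$ put
\[
f_1=\sum_{j=1}^N\gamma_j^{p'}\zeta_j,\qquad f_i=\zeta_{N+1}\quad(i\ge2).
\]
For $0\le s\le k$ we have $\gamma_j^{p'}\||\X^s\zeta_j|v_1\|_{L^{p_1}}\lesssim2^{j(k-s)}\gamma_j^{p'/p_1}$. We sum a geometric series if $s<k$, and use the disjointness of the $\Omega_j$ if $s=k$. Also $\|v_i\|_{L^{p_i}(B_{N+1})}\lesssim\Sigma_N^{1/p_i}$ for $i\ge2$. Thus
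\[
\||\X^sf_1|v_1\|_{L^{p_1}}\lesssim2^{N(k-s)}\Sigma_N^{1/p_1},\qquad\||\X^sf_i|v_i\|_{L^{p_i}}\lesssim2^{-Ns}\Sigma_N^{1/p_i}\quad(i\ge2),
\]
and so $\cN(\vec f,\cg)\lesssim\Sigma_N^{1/p}$.

On the other hand, $F=\Sigma_N$ on $B_0$ and $F=0$ on $\Omega_{N+1}$. Let $P\in\poly_k$. If $\sup_{B_{N+1}}|P|\le\Sigma_N/2$, then $\|(F-P)u_0\|_{L^q}\gtrsim\Sigma_N$. Otherwise, dilation and equivalence of norms give $\|Pu_{N+1}\|_{L^q(\Omega_{N+1})}\gtrsim\Sigma_N$. Hence, for every $P\in\poly_k$, including $P=0$,
\[
\|(F-P)u\|_{L^q(B_{N+1})}\gtrsim2^{-\nu}\Sigma_N\gtrsim2^\nu\cN(\vec f,\cg).
\]
Letting $\nu\to\infty$ disproves \eqref{P} and \eqref{S}.
\end{proof}

\section{Applications to weak-type estimates and Leibniz-type rules}\label{sec:app}

A function cannot be truncated without harming its higher derivatives, but the right side of \eqref{repf} can. This extends Maz'ya's principle to all $k<mQ$ and all $m$, with the Lorentz space $L^{q,p}\subset L^q$ on the left.

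\begin{theor}[Weak type implies strong type]\label{ws}
Let $k<mQ$, and suppose that
\[
\|\mathcal I_k(\vec h)\|_{L^{q,\infty}(\mu)}\le K_0\prod_i\|h_iv_i\|_{L^{p_i}}
\]
for all $h_i\ge0$. Then \eqref{P} and \eqref{S} hold with $K=CK_0$, even with $L^{q,p}$ in place of $L^q$.
\end{theor}

\begin{proof}
Take $\phi$ from Theorem \ref{rep} and fix $\vec k$. Let $h_i=|\X^{k_i}f_i|\chi_B$ and $c_S=\ell(S)^k\prod_i\av{h_i\phi_S}S$. By monotone convergence, it is enough to estimate $T=\sum_Sc_S\chi_S$, where $S$ runs over finitely many cubes of one system with $c_S>0$. Set
\[
J_S=\Big(\sum_{S'\supsetneq S}c_{S'},\ \sum_{S'\supseteq S}c_{S'}\Big],\qquad\theta_{S,j}=\frac{|J_S\cap(2^{j-1},2^j]|}{c_S},\quad j\in\mathbb Z .
\]
Let $j_0$ be the largest index with $\theta_{S,j_0}>0$. If $\theta_{S,j}>0$ for some $j\le j_0-2$, then $c_S\ge2^{j_0-2}$, and so $\theta_{S,j}\le2^{j-j_0+1}$. Hence $\sum_j\theta_{S,j}^{1/m}\le C$. The functions $\psi_j=\sum_S\theta_{S,j}^{1/m}\phi_S$ therefore satisfy $\sum_j\psi_j\le C$.

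The intervals $J_S$ with $S\ni x$ partition $(0,T(x)]$. So, if $T(x)>2^j$,
\[
2^{j-1}=\sum_{S\ni x}\theta_{S,j}c_S\le\sum_{S\ni x}\ell(S)^k\prod_i\av{h_i\psi_j}S\lesssim\mathcal I_k(h_1\psi_j,\dots,h_m\psi_j)(x).
\]
The last step sums $\ell(S)^{k-mQ}$ over the cubes that contain $x,y_1,\dots,y_m$. By the hypothesis and H\"older's inequality,
\[
\sum_j2^{jp}\mu(\{T>2^j\})^{p/q}\lesssim K_0^p\sum_j\prod_i\|h_iv_i\psi_j\|_{L^{p_i}}^p\lesssim K_0^p\prod_i\|h_iv_i\|_{L^{p_i}}^p .
\]
The left side is comparable to $\|T\|^p_{L^{q,p}(\mu)}$. This proves \eqref{P}, and \eqref{S} follows as in Section \ref{secc:weights}.
\end{proof}

For example, let $\cg=\re^n$, $m=1$, $1<p<n/k$ and $\frac1q=\frac1p-\frac kn$. By \cite[Theorem 2.4]{LMPT}, the norm of $\mathcal I_k$ from $L^p(w^p)$ to $L^{q,\infty}(w^q)$ is at most $C[w]_{A_{p,q}}^{1-k/n}$. Theorem \ref{ws} then gives
\[
\|fw\|_{L^q}\lesssim[w]_{A_{p,q}}^{1-k/n}\,\big\||\nabla^kf|\,w\big\|_{L^p},\qquad f\in C_c^k(\re^n),
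\]
which is proved in \cite{LMPT} for $k=1$.

Finally, the Leibniz-type rules of \cite[Section 4]{MN} hold under our weaker hypotheses. For $\nu>0$ define the Morrey and Campanato quantities
\begin{align*}
\|f\|_{L^{s,\nu}(v)}&=\sup_B|B|^{-\frac\nu{sQ}}\|fv\|_{L^s(B)},\\
\|f\|_{\mathcal L_k^{q,\nu}(\mu)}&=\sup_B|B|^{-\frac\nu{qQ}}\inf_{P\in\poly_k}\|f-P\|_{L^q(B,\mu)}.
\end{align*}

\begin{corollary}
Assume the hypotheses of Theorem \ref{main}, \ref{onebump} or \ref{ws}, and let $K$ be the constant given there. If $\nu,\nu_i>0$ and $\frac\nu q=\sum_i\frac{\nu_i}{p_i}$, then for $f_i\in C^k(\cg)$
\[
\|f_1\cdots f_m\|_{\mathcal L_k^{q,\nu}(\mu)}\le K\sum_{\vec k}\prod_{i=1}^m\big\||\X^{k_i}f_i|\big\|_{L^{p_i,\nu_i}(v_i)} .
\]
\end{corollary}

\begin{proof}
Divide \eqref{P} by $|B|^{\nu/(qQ)}=\prod_i|B|^{\nu_i/(p_iQ)}$ and take the supremum over $B$.
\end{proof}

\end{document}
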